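\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Growth of the Hilbert function with arbitrary defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subset\pp^r$ be a finite set whose $h$-vector takes the values $k\le n$ and $k-\ell>0$ in degrees $n$ and $n+1$. We prove that the points of $Z$ not separated by forms of degree $n$ lie on the union of a curve in the base locus and linear spaces $\Lambda_i$ of dimension at least two with $\sum(\dim\Lambda_i-1)\le\ell$. The bound is sharp for every $\ell$. For $\ell=1$ and finite base locus we recover the plane discovered by Chiantini and Migliore. In $\pp^3$ we show that, above a sharp threshold, the growth forces a surface of degree at most $\ell$ or a curve of bounded degree. For arbitrary ideals in characteristic zero, we determine how far the dimension of the base locus can drop when Macaulay's bound is missed by $\ell$.
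\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S=K[x_1,\dots,x_r]$, with $K$ algebraically closed, and let $J\subset S$ be a homogeneous ideal. If $h_{S/J}(n)=k$, Macaulay's theorem bounds $h_{S/J}(n+1)$ by an explicit number $k^{\langle n\rangle}$. We call $\ell=k^{\langle n\rangle}-h_{S/J}(n+1)$ the \emph{defect} in degree $n$. We study its geometric meaning for arbitrary ideals, and above all for the artinian reduction of the ideal of a finite set $Z\subset\pp^r$. In the latter case $h_{S/J}$ is the $h$-vector $\Delta h_Z$.

When $\ell=0$, Gotzmann's theorem \cite{Go} gives the Hilbert polynomial of the base locus of $[J]_n$. Bigatti, Geramita and Migliore \cite{BGM}, extending work of Davis \cite{Da} in the plane, deduced that many points of $Z$ lie on the base locus of $[I_Z]_n$. Ahn and Migliore \cite{AM} later relaxed their numerical hypothesis.

The case $\ell=1$ is the subject of the paper of Chiantini and Migliore \cite{CM}. They show that the dimension of the base locus drops by at most one. The critical range is $k\le n$, where $k^{\langle n\rangle}=k$ and $[J]_n$ may have no base points. There they prove that a plane nevertheless accounts for the end of the $h$-vector \cite[Theorem 5.1]{CM}. They ask about larger defects in \cite[Section 7, (6) and (7)]{CM}, where they recall results for special $\ell$ on general hyperplane sections of curves in $\pp^4$, obtained by monodromy (see \cite{CCD}).

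Our main result, Theorem \ref{main} in section \ref{linear}, treats every defect in the critical range. It holds in any characteristic and assumes nothing about the base locus or the position of the points. If the $h$-vector passes from $k\le n$ to $k-\ell>0$, then all points of $Z$ not separated in degree $n$ lie on
\[
C\cup\Lambda_1\cup\dots\cup\Lambda_s,\qquad \dim\Lambda_i\ge2,\qquad \sum_i(\dim\Lambda_i-1)\le\ell,
\]
where $C$ is a curve in the base locus of $[I_Z]_n$ and the $\Lambda_i$ are linear. Equality is needed for every $\ell$. As a consequence, once the $h$-vector of a nondegenerate set in uniform position decreases in this range, it goes on decreasing by at least $r-1$ at each step until it vanishes.

Two further results address the questions just mentioned. In section \ref{arb} we show that the dimension of the base locus can drop by $j$ only if $\binom{j+1}2\le\ell$, and that this is optimal. We deduce this from the Eisenbud--Green--Harris conjecture, recently proved in characteristic zero \cite{OA}; the other sections do not depend on it. In section \ref{surf} we take $Z\subset\pp^3$ and find a surface of degree at most $\ell$, or a curve of degree at most $k+\binom\ell2$, as soon as $k-\ell>\binom\ell2$.

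As in \cite{CM}, we work with the first two components of the canonical module of $Z$. We extend them to a linearly presented module, whose support is the variety we seek. The central step is in the spirit of the linear versions of Kneser's addition theorem \cite{HLX,MZ}. Dao and Suresh-Babu \cite{DS} recently used the latter to cover small Cayley--Bacharach sets by linear spaces. Their hypothesis bounds the number of points, whereas ours involves only two entries of the $h$-vector. The last section lists what we leave open.

\section{Preliminaries}

Let $R=K[x_0,\dots,x_r]$, $r\ge2$. If $k=\binom{k_n}{n}+\dots+\binom{k_i}{i}$ with $k_n>\dots>k_i\ge i\ge1$, put
\[
k^{\langle n\rangle}=\binom{k_n+1}{n+1}+\dots+\binom{k_i+1}{i+1},\qquad MG(k,n)=k_n-n .
\]
As in \cite{CM}, $MG(k,n)$ is the dimension of the base locus under maximal growth. We let $S$ act on the dual spaces $S_t^*$ by contraction, $(z\varphi)(f)=\varphi(zf)$.

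\begin{thm}\label{known}
\begin{itemize}
\item[(i)] \textup{(Macaulay \cite[4.2.10]{BH})} $h_{S/J}(n+1)\le h_{S/J}(n)^{\langle n\rangle}$, with equality if $J$ is generated by a lex segment of degree $n$.
\item[(ii)] \textup{(Green \cite[4.2.12]{BH}, in dual form)} If $U\subset S_t^*$ has dimension at most $t$, a general linear form is injective on $U$.
\item[(iii)] \textup{\cite[Theorem 1.1]{GLP}} The ideal of a reduced irreducible curve of degree $d$ is $d$-regular.
\item[(iv)] \textup{\cite[Theorem 3.1]{CH}} A product of $m$ ideals generated by linear forms is $m$-regular.
\end{itemize}
\end{thm}

Let $Z\subset\pp^r$ be a reduced finite set, with a coordinate vector fixed for each point. Its space of \emph{relations} in degree $t$ is
\[
D_t(Z)=\Big\{(c_p)\in K^Z:\ \sum_p c_pf(p)=0\text{ for all }f\in R_t\Big\}.
\]
It has dimension $|Z|-h_Z(t)$. A form of degree $j$ maps $D_t(Z)$ to $D_{t-j}(Z)$ by pointwise multiplication. A point $p$ is \emph{separated} in degree $n$ if some form of degree $n$ vanishes on $Z\setminus\{p\}$ but not at $p$. We write $Z^{[n]}$ for the set of points that are not separated; it is the union of the supports of the elements of $D_n(Z)$. The set $Z$ is in \emph{uniform position} if every subset of $j$ points has Hilbert function $\min\{j,h_Z(t)\}$.

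\begin{lem}\label{upp}
Let $Z$ be in uniform position and $0\ne m\in D_t(Z)$. If forms $F_1,\dots,F_j$ of total degree at most $t$ satisfy $F_1\cdots F_jm=0$, then some $F_i$ lies in $I_Z$.
\end{lem}

\begin{proof}
Take the first $i$ with $F_1\cdots F_im=0$. Then $F_1\cdots F_{i-1}m$ is a nonzero relation in some degree $u\ge\deg F_i$. Its support has more than $h_Z(u)$ points, and $F_i$ vanishes on it. By uniformity $F_i$ vanishes on $Z$.
\end{proof}

The next lemma is classical; see \cite{Fl}.

\begin{lem}\label{rank}
Let $\Phi_\tau$ be a linear map depending linearly on a vector $\tau$. If $\Phi_\tau$ has the largest rank in this family, then $\Phi_\sigma(\ker\Phi_\tau)\subset\operatorname{im}\Phi_\tau$ for all $\sigma$.
\end{lem}

\begin{proof}
Suppose $\Phi_\tau v=0$ and $\Phi_\sigma v\notin\operatorname{im}\Phi_\tau$. Choose $v_i$ mapping to a basis of $\operatorname{im}\Phi_\tau$. For general $t$, the vectors $\Phi_{\tau+t\sigma}v_i$ and $\Phi_{\tau+t\sigma}v=t\Phi_\sigma v$ are independent, contradicting maximality.
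\end{proof}

Linear subspaces of a projective space are \emph{independent} if the sum of the underlying vector spaces is direct. A finite family of subspaces has a unique finest partition into subfamilies with independent spans, because the common refinement of two such partitions is again one. The following is a form of Lov\'asz's theorem on generic hyperplane sections \cite{Lo}.

\begin{lem}\label{lovasz}
Let $\Pi_1,\dots,\Pi_m$ be linear spaces, and let $x$ be a linear form that is general with respect to them. Suppose that a linear form $y$ satisfies $y=\gamma_ix$ on $\Pi_i$, for scalars $\gamma_i$. Group the spaces $\Pi_i\cap\{x=0\}$ according to the value of $\gamma_i$. Then the spans of the groups are independent.
\end{lem}

\begin{proof}
Consider tuples $(u_i)$ of vectors underlying the $\Pi_i$ with $\sum u_i=0$. For a linear form $z$ put $\Phi_z(u)=(z(u_i))_i$. Let $u\in\ker\Phi_x$. By Lemma \ref{rank}, for each $z$ there is a tuple $v$ with $z(u_i)=x(v_i)$ for all $i$. Then
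\[
z\Big(\sum\gamma_iu_i\Big)=\sum\gamma_ix(v_i)=y\Big(\sum v_i\Big)=0 .
\]
So $(\gamma_iu_i)\in\ker\Phi_x$. Hence $\ker\Phi_x$ is the sum of its eigenspaces for this diagonal operator, which is the assertion.
\end{proof}

The last lemma uses a determinantal complex in the manner of \cite{GLP}. Compare \cite{CP} for isolated zeros of polynomials.

\begin{lem}\label{isol}
Let $N$ be the cokernel of a graded map $R(-1)^b\to R^a$, with sheaf $\mathcal N$, and let $p$ be an isolated point of $\Supp\mathcal N$. For $t\ge a-1$, every section of $\mathcal N(t)$ supported at $p$ comes from $N_t$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the Buchsbaum--Rim complex of the map, sheafified \cite[A2.6]{Ei}. Its terms are $\mathcal F_0=\oo^a$, $\mathcal F_1=\oo(-1)^b$, and sums $\mathcal F_j$ of copies of $\oo(1-a-j)$ for $j\ge2$. It has $H_0(\mathcal F)=\mathcal N$ and is exact off $\Supp\mathcal N$. For $t\ge a-1$ we have $H^j(\mathcal F_j(t))=0$ for all $j\ge1$. So $H^0(\mathcal F_0(t))$ surjects onto the hypercohomology $\mathbb H^0(\mathcal F(t))$.

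Cover $\pp^r$ by $U_1=\pp^r\setminus\{p\}$ and $U_2=(\pp^r\setminus\Supp\mathcal N)\cup\{p\}$. The complex is exact on $U_1\cap U_2$, so Mayer--Vietoris gives
\[
\mathbb H^0(\mathcal F(t))=\mathbb H^0(U_1,\mathcal F(t))\oplus\mathbb H^0(U_2,\mathcal F(t)).
\]
On $U_2$ all homology sheaves are supported at $p$, so the second summand is $\mathcal N(t)_p$. It maps onto the sections supported at $p$.
\end{proof}

\section{Forcing a base locus for arbitrary defect}\label{arb}

In this section $J$ is arbitrary and $\operatorname{char}K=0$. We use the following result \cite{OA}. An ideal of $S$ containing a regular sequence of $c$ forms of degree $n\ge2$ has the same Hilbert function as the sum of $(x_1^n,\dots,x_c^n)$ and a lex ideal.

\begin{thm}\label{base}
Let $h_{S/J}(n)=k>0$ and $h_{S/J}(n+1)=k^{\langle n\rangle}-\ell$. Then the base locus of $[J]_n$ has dimension $MG(k,n)-j$, where $j\ge0$ and
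\[
\binom{j+1}2\le\ell .
\]
Here the empty set has dimension $-1$.
\end{thm}

\begin{proof}
A base locus of dimension $b$ forces $k\ge\binom{n+b}n$, so $j\ge0$. We may assume $j\ge1$, and then $n\ge2$. Let $c$ be the height of the ideal generated by $[J]_n$. Let $\mathcal L$ be the lex segment of degree $n$ and size $\dim[J]_n$. It contains exactly $c_0=r-1-MG(k,n)$ pure powers, and $j=c-c_0$.

By the result just quoted, there is a set $\mathcal U=\mathcal A\cup\{x_1^n,\dots,x_c^n\}$, where $\mathcal A\ni x_1^n$ is a lex segment, such that $|\mathcal U|=|\mathcal L|$ and $|S_1\mathcal U|\le\dim[J]_{n+1}$. Here $|S_1\mathcal U|$ counts the monomial multiples of degree $n+1$. Thus $\ell\ge|S_1\mathcal U|-|S_1\mathcal L|$.

Let $\mathcal A$ contain $t\le c_0$ pure powers, and put $\mu=c-t$. Then $\mathcal L\setminus\mathcal A$ consists of consecutive monomials $u_1>\dots>u_\mu$. Let $t+v_s$ be the largest index of a variable in $u_s$; note that $v_s\ge1$. Each $u_s$ contributes $r-t+1-v_s$ new multiples.

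For $t<i\le c$, the power $x_i^n$ contributes the $r-t$ new multiples $x_lx_i^n$ with $l>t$. It also contributes $x_tx_i^n$ unless $x_tx_i^{n-1}\in\mathcal A$. The exceptions are $i=t+1,\dots,t+\nu$ for some $0\le\nu\le\mu$. Hence
\[
\ell\ge v_1+\dots+v_\mu-\nu .
\]

In the lex order, $v_{s+1}=v_s+1$ unless $v_s=r-t$, and $r-t\ge\mu$. Let $p$ be the length of the final run of consecutive integers in $v_1,\dots,v_\mu$, and let $v=\min v_s$. The terms of this run are at least $v,\dots,v+p-1$. The earlier terms, read backwards, are at least $\mu,\mu-1,\dots,p+1$. Therefore
\[
\ell\ge\binom{\mu+1}2+v-1-\nu .
\]
If $t<c_0$, then $\mu\ge j+1$ and $\ell\ge\binom\mu2\ge\binom{j+1}2$. If $t=c_0$, then $\mu=j$ and each $u_s$ lies strictly between $x_tx_{t+\nu}^{n-1}$ and $x_{t+1}^n$. So $u_s$ involves a variable beyond $x_{t+\nu}$, which gives $v\ge\nu+1$ and the same bound.
\end{proof}

\begin{ex}
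For $n\ge2$ and $r\ge j+2$, the ideal $(x_1^n,\dots,x_{j+1}^n)$ has $MG(k,n)=r-2$, a base locus of dimension $r-2-j$, and defect $\binom{j+1}2$. Adding generators of degree $n+1$ raises the defect without changing $[J]_n$. So the theorem is sharp. For $\ell=1$ it gives the dimension bounds of \cite[Theorems 3.1 and 3.4]{CM}, which hold in every characteristic. In general there are about $\sqrt{2\ell}$ possible dimensions, rather than the $\ell+1$ expected in \cite[Section 7, (6)]{CM}.
\end{ex}

\section{Growth type $(\dots,k,k-\ell)$: curves and linear spaces}\label{linear}

From now on the characteristic is arbitrary, and $Z\subset\pp^r$ is a reduced finite set with
\begin{equation}\label{hyp}
\Delta h_Z(n)=k\le n,\qquad \Delta h_Z(n+1)=a=k-\ell>0 .
\end{equation}

\begin{thm}\label{main}
Assume \eqref{hyp}. There are a reduced curve $C$, possibly empty, in the base locus of $[I_Z]_n$, and linear spaces $\Lambda_1,\dots,\Lambda_s$ \textup{(}$s\ge0$\textup{)} of dimension at least two, such that
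\[
Z^{[n]}\subset C\cup\Lambda_1\cup\dots\cup\Lambda_s,\qquad
\sum_{i=1}^s(\dim\Lambda_i-1)\le\ell,\qquad s+\deg C\le k .
\]
\end{thm}

We begin by constructing a variety that contains $Z^{[n]}$. A \emph{truncation} of $Z$ is a maximal subset $Z'$ imposing independent conditions in degree $n+1$. The ideals of $Z$ and $Z'$ agree in degrees $\le n+1$. Fix a truncation and put
\[
M=\bigoplus_{i\ge0}D_{n-i}(Z'),\qquad W=M_0 .
\]
Then $M$ is a graded $R$-module (a shift of the canonical module of $Z'$), and $\dim W=a$. Let $N$ be the quotient of $R\otimes W$ by the submodule generated by $\ker(R_1\otimes W\to M_1)$. It is linearly presented, and there is a natural map $\psi:N\to M$ that is injective in degrees $0$ and $1$. For $p\in Z'$, the $p$-th coordinate of $\psi$ is a graded map $\mathrm{ev}_p:N\to R/I_p$.

Let $L$ be a linear form whose hyperplane $H$ misses $Z$. Put $S=R/(L)$ and $J=(I_Z,L)/(L)$. Sending $(c_p)\in M_i$ to the functional $f\mapsto\sum c_pf(p)/L(p)$ identifies $[M/LM]_i$ with $[J]_{n+1-i}^\perp\subset S^*_{n+1-i}$, compatibly with contraction. Thus $\bar N=N/LN$ has
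\[
\bar N_0=\bar W:=[J]_{n+1}^\perp,\qquad \bar N_1=\Omega:=S_1\bar W\subset[J]_n^\perp,
\]
and $\bar N$ is presented by the linear relations on $\bar W$. Note that $\dim\Omega\le k$. By Theorem \ref{known}(ii), a general linear form is injective on $\bar W$ and on $\Omega$, hence also on $\bar N_0$ and $\bar N_1$.

\begin{lem}\label{X}
Let $X$ be the union of the positive-dimensional components of $\Supp\mathcal N$. Then $X$ does not depend on the truncation, and $Z^{[n]}\subset X$.
\end{lem}

\begin{proof}
For general $H$, the section $X\cap H$ is the support of $\bar N$, which depends only on $[J]_{n+1}$. This gives the first claim.

A point $p\in Z^{[n]}$ belongs to a minimal subset that is dependent in degree $n$. That subset is independent in degree $n+1$, so we may choose $Z'$ to contain it. Then $\mathrm{ev}_p\ne0$, so $p\in\Supp\mathcal N$. Suppose $p$ were isolated. Since $n\ge a-1$, Lemma \ref{isol} would give $m\in N_n$ with $\mathrm{ev}_p(m)\ne0$ and $\mathrm{ev}_q(m)=0$ for all $q\ne p$. This is impossible, because the coordinates of $\psi(m)\in D_0(Z')$ add up to zero.
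\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L$ with coefficients algebraically independent over $K$. Extend scalars to the algebraic closure $K'$ of the field $K(L)$ that they generate, and let $G=\operatorname{Aut}(K'/K(L))$. We call the irreducible components of $X\cap H$ \emph{pieces}.

Let $X'$ be a component of $X$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, $X'\cap H$ is reduced. It is a single piece if $\dim X'\ge2$, and consists of $\deg X'$ points if $X'$ is a curve. In both cases it spans $\langle X'\rangle\cap H$, because $H^1(\mathcal I_{X'})=0$.

For each piece $P$ fix a point $q_P\in P$. Since $q_P$ is in the support of $\bar N$, there is a nonzero graded map $\epsilon_P:\bar N\to S/I_{q_P}$. We view it as a functional satisfying $\epsilon_P(zu)=z(q_P)\epsilon_P(u)$ for linear $z$.

Now choose general $x\in R_1$ and $e\in W$ with coefficients in $K$, and use the same letters for their images in $S_1$ and $\bar W$. As $K$ is infinite, we can impose finitely many nonempty open conditions defined over $K'$. In particular $x(q_P)\ne0$ and $\epsilon_P(e)\ne0$ for all $P$. Only finitely many linear spaces are spanned by sets of pieces. We take $x$ general with respect to all of them, and to the finitely many objects that we construct from them below.

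\medskip
\noindent\emph{Step 1: a stable subspace.} Put
\[
T=x\bar W+S_1e\subset\Omega,\qquad V=\{y\in S_1: ye\in x\bar W\}.
\]
Since $x$ is injective on $\bar W$,
\begin{equation}\label{codim}
\codim V=\dim T-a\le\ell .
\end{equation}
The map $S_1\oplus\bar W\to\Omega$, $(y,w)\mapsto ye+xw$, depends linearly on $(x,e)$ and has image $T$. If $y\in V$ and $ye=xu$ with $u\in\bar W$, then $(y,-u)$ is in its kernel. By Lemma \ref{rank}, $ye'-zu\in T$ for all $z\in S_1$ and $e'\in\bar W$. Hence $y\bar W\subset T$ and $S_1u\subset T$, and in $\bar N_2$ we get
\[
yT=x\,(y\bar W+S_1u)\subset xT .
\]
As $x$ is injective on $\Omega$, each $y\in V$ defines an endomorphism $\theta_y$ of $T$ by $x\theta_y(v)=yv$.

Let $q\in X\cap H$ with $x(q)\ne0$. A nonzero graded map $\bar N\to S/I_q$ is nonzero on $x\bar W\subset T$. Its restriction to $T$ is an eigenvector of the transpose of $\theta_y$, with eigenvalue $y(q)/x(q)$. So $y/x$ takes only finitely many values on $X\cap H$, and is constant on each piece. We obtain linear functions $\gamma_P:V\to K'$ such that $y=\gamma_P(y)x$ on the span of $P$.

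\medskip
\noindent\emph{Step 2: a partition of the pieces.} Group the pieces according to $\gamma_P$. Split each group by the finest partition with independent spans. Call the resulting parts \emph{classes}, and let $\Pi_1,\dots,\Pi_m\subset H$ be their spans. Fix $y\in V$ on which distinct functions $\gamma_P$ take distinct values. Write $\theta=\theta_y$, and $y=\gamma_ix$ on $\Pi_i$.

The $\Pi_i$ are pairwise disjoint. This is clear when $\gamma_i=\gamma_j$. Otherwise $x$ vanishes on $\Pi_i\cap\Pi_j$, which is then empty by the generality of $x$.

By Lemma \ref{lovasz}, and the independence within each group, the spaces $\Pi_i\cap\{x=0\}$ are independent. All forms of $V$ vanish on them, and their underlying vector spaces have dimension $\dim\Pi_i$. So \eqref{codim} gives
\begin{equation}\label{sum}
\sum_i\dim\Pi_i\le\ell .
\end{equation}

Choose a polynomial $f_i$ with $f_i(\gamma_i)=1$ that vanishes at every $\gamma_j\ne\gamma_i$. Choose $z_i\in S_1$ equal to $x$ on $\Pi_i$ and vanishing on the other $\Pi_j$ with $\gamma_j=\gamma_i$. Put
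\[
\tau_i=f_i(\theta)(z_ie)\in T .
\]
For $P$ in the $j$-th class, $\epsilon_P(\tau_i)=f_i(\gamma_j)z_i(q_P)\epsilon_P(e)$. This is nonzero exactly when $j=i$. So the $\tau_i$ are linearly independent, and
\begin{equation}\label{count}
m\le\dim T\le k\le n .
\end{equation}

\medskip
\noindent\emph{Step 3: lifting to $\pp^r$.} Since $x$ and $V$ are defined over $K(L)$, the group $G$ permutes the classes. Let $X',X''$ be components of $X$, possibly equal. Then $G$ is transitive on ordered pairs of distinct pieces, the first in $X'$ and the second in $X''$. Indeed, for two curves the variety of triples $(q',q'',H)$ with $q'\ne q''$ and $q',q''\in H$ is irreducible. If only one of them is a curve, use the variety of pairs $(q,H)$ instead.

It follows that a class which is not a single point consists of all the pieces of certain components of $X$. Let $\Lambda$ be the span of these components and $\Pi_i$ the span of the class. We claim that $\Pi_i=\Lambda\cap H$. A linear form vanishing on $\Pi_i$ equals a scalar multiple $cL$ on the span of each of these components. If the scalars were not all equal, Lemma \ref{lovasz} applied to $L$ would split the class into parts with independent spans, contrary to its construction. So the form is a multiple of $L$ on $\Lambda$, which proves the claim. In particular $\dim\Lambda=\dim\Pi_i+1\ge2$.

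Let $\Lambda_1,\dots,\Lambda_s$ be the spaces obtained in this way. The remaining components of $X$ are curves, each of whose pieces is a class by itself; let $C$ be their union. All these varieties are defined over $K$, and $m=s+\deg C$. Lemma \ref{X}, \eqref{sum} and \eqref{count} give the three displayed assertions of the theorem.

\medskip
\noindent\emph{Step 4: $C$ lies in the base locus.} Let $\mathfrak p_j\subset S$ be the ideal of $\Pi_j$, and put $\mathfrak a=\mathfrak p_1\cdots\mathfrak p_m$. A linear form vanishing on $\Lambda_i\cap H$ lifts to one vanishing on $\Lambda_i$. If $C'$ is a component of $C$ of degree $d$, then $H^1(\mathcal I_{C'}(d-1))=0$ by Theorem \ref{known}(iii). So a form of degree $d$ vanishing on $C'\cap H$ lifts to one vanishing on $C'$. Hence $\mathfrak a$ is generated by restrictions of forms of degree $m$ vanishing on $X$. By Lemma \ref{X} such forms annihilate $W$ in $M$. Therefore $\bar W\subset[\mathfrak a]_{n+1}^\perp$.

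The ideal $\mathfrak a$ is $m$-regular and defines the disjoint union of the $\Pi_j$. So the map $S_t\to\bigoplus_j[S/\mathfrak p_j]_t$ is surjective for $t\ge m-1$, with kernel $[\mathfrak a]_t$ for $t\ge m$. By \eqref{count}, the sum of the spaces $[\mathfrak p_j]_t^\perp$ is direct for $t\ge n-1$. It contains $\bar W$ for $t=n+1$ and $\Omega$ for $t=n$. Write $v^{(j)}$ for the $j$-th component of $v$. Taking components commutes with contraction by linear forms.

The $j$-th components of the elements of $\Omega$ form a subspace of $S_n^*$ of dimension at most $n$. By Theorem \ref{known}(ii) and the choice of $x$, the form $x$ is injective on it. Also $y$ acts as $\gamma_jx$ on $[\mathfrak p_j]_n^\perp$. So $x\theta(v)=yv$ gives $\theta(v)^{(j)}=\gamma_jv^{(j)}$ for $v\in T$. Consequently
\[
\tau_i^{(j)}=f_i(\gamma_j)\,z_ie^{(j)}=0\qquad\text{for }j\ne i .
\]
If $\Pi_i$ is a point $q$, this says that $\tau_i$ is a nonzero multiple of evaluation at $q$. But $\tau_i\in[J]_n^\perp$. So every form in $[I_Z]_n$ vanishes on $C\cap H$. Since $H$ contains no $K$-rational point, every such form vanishes on $C$.
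\end{proof}

We now translate the theorem into the language of \cite{BGM} and \cite{CM}. Let $B$ be the union of all curves in the base locus of $[I_Z]_n$. Choose linear spaces $\Lambda_i$ of dimension at least two that cover $Z^{[n]}\setminus B$, with $c=\sum(\dim\Lambda_i-1)$ as small as possible. Let $Z_1=Z\cap(B\cup\bigcup\Lambda_i)$ and $Z_2=Z\setminus Z_1$.

\begin{cor}\label{hf}
We have $c\le\ell$ and
\[
\Delta h_{Z_1}(t)=\Delta h_Z(t)\ \text{ for }t\ge n+1,\qquad k-\ell+c\le\Delta h_{Z_1}(n)\le k .
\]
If $c=\ell$, then also $\Delta h_{Z_1}(n)=k$, and $\Delta h_{Z_2}(t)=0$ for $t\ge n$.
\end{cor}

\begin{proof}
All relations of $Z$ in degrees $t\ge n$ are supported on $Z^{[n]}\subset Z_1$. This gives the equalities for $t\ge n+1$, and $Z_1^{[n]}=Z^{[n]}$. Since $Z_1\subset Z$, we have $\Delta h_{Z_1}(n)\le k$, and the base locus of $[I_{Z_1}]_n$ lies in that of $[I_Z]_n$. Theorem \ref{main} applied to $Z_1$ gives $c\le\Delta h_{Z_1}(n)-a$. If $c=\ell$, then $D_{n-1}(Z_1)=D_{n-1}(Z)$ by dimension, so $D_{n-1}(Z_2)=0$.
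\end{proof}

\begin{rem}
If $\ell=1$ and $B=\emptyset$, then $c=1$ and we obtain the plane of \cite[Theorem 5.1]{CM}. If $B\ne\emptyset$, a single plane still contains all of $Z^{[n]}\setminus B$; compare \cite[Question 4.10]{CM}.

The vanishing of $\Delta h_{Z_2}(t)$ is stated in \cite{CM} for $t\ge n-1$, but $t\ge n$ is the correct range. To see this, take a plane complete intersection of two curves of degree at most $n$, with $h$-vector ending in degree $n+1$. Add $n$ points on a line disjoint from the plane. The union has growth $(2,1)$ and finite base locus, while $\Delta h_{Z_2}(n-1)=1$.
\end{rem}

\begin{ex}
Let $\Lambda_1,\dots,\Lambda_s$ be independent spaces of dimensions $d_i\ge2$, and put $\ell=\sum(d_i-1)$. For large $n$, choose reduced complete intersections $Z^i\subset\Lambda_i$ with $h$-vector ending in degree $n+1$, cut out by forms of degrees between $\ell+1$ and $n$. Their union $Z$ has $k=\sum d_i$, $a=s$ and $B=\emptyset$. Moreover $Z^{[n]}=Z$ by the Cayley--Bacharach theorem.

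The set $Z^i$ lies on no union of $\ell$ hyperplanes of $\Lambda_i$. So if at most $\ell$ linear spaces cover $Z$, each $\Lambda_i$ is contained in one of them. It follows that $c=\ell$. Thus Theorem \ref{main} is sharp, and every partition of $\ell$ occurs.
\end{ex}

For points in uniform position, it was known that the $h$-vector keeps decreasing strictly once it starts to do so in our range \cite{BGM,AM}. We can now say how fast.

\begin{cor}
Let $Z$ span $\pp^r$, be in uniform position, and satisfy \eqref{hyp}. Then either $\ell\ge r-1$, or $Z$ lies on an irreducible curve of degree at most $k$ in the base locus of $[I_Z]_n$. The first alternative holds whenever $k<\min\{n,\Delta h_Z(n-1)\}$.
\end{cor}

\begin{proof}
Suppose that neither alternative holds. Then each $\Lambda_i$ of Theorem \ref{main} lies in a hyperplane. By Theorem \ref{known}(iii), each component of $C$ lies on a hypersurface of its own degree that does not contain $Z$. The product of all these equations has degree $s+\deg C\le n$ and annihilates $D_n(Z)\ne0$. This contradicts Lemma \ref{upp}.

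In the second alternative, $I_Z$ agrees in degrees $\le n$ with the ideal of an irreducible curve of degree $d\le k$. By Theorem \ref{known}(iii), $\Delta h_Z(t)=d$ for $d\le t\le n$. This proves the last statement.
\end{proof}

\section{Growth type $(\dots,k,k-\ell)$: surfaces in $\pp^3$}\label{surf}

In $\pp^3$, Theorem \ref{main} says nothing when $\ell\ge2$. The same module $N$ now produces nonlinear varieties.

\begin{thm}\label{p3}
Let $Z\subset\pp^3$ satisfy \eqref{hyp} with $k-\ell>\binom\ell2$. Then there is a surface $Y$ of degree at most $\ell$, or a curve $Y$ of degree at most $k+\binom\ell2$, such that $Z\cap Y$ fails to impose independent conditions in degree $n-2\ell$.

If moreover $Z$ is in uniform position and $k+\binom\ell2\le n$, then $Y$ can be chosen irreducible and containing all of $Z$.
\end{thm}

\begin{proof}
Let $N'$ be the torsion submodule of $N$, let $\rho$ be the rank of $N$, and let $\mathcal Q$ be the sheaf of $N/N'$. Take general linear forms $L,x$, with $H=\{L=0\}$ and $\lambda=\{L=x=0\}$. Then $\mathcal Q$ is locally free along $\lambda$.

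The module $E=N/(L,x)N$ is linearly presented over a polynomial ring $K[y,z]$, with $\dim E_0=a$ and $\dim E_1\le\ell$. Kronecker's normal form for matrix pencils \cite[Chapter XII]{Ga} gives $E=E^1\oplus E^2\oplus E^3$, where:
\begin{itemize}
\item $E^1=\bigoplus_{i=1}^\rho K[y,z](c_i)_{\ge0}$, with all $c_i\ge0$;
\item $E^2$ is the cokernel of a nonsingular $g\times g$ matrix of linear forms;
\item $E^3$ is a sum of modules with Hilbert functions $(b,b-1,\dots,1)$.
\end{itemize}
Put $c=\sum c_i$ and $h=\dim E^3_1$. Then
\begin{equation}\label{budget}
c+2\rho+g+h\le\ell,\qquad \sum_{t\ge0}\dim E^3_t\le a+\binom{h+1}2 .
\end{equation}
Also $\mathcal Q|_\lambda=\bigoplus\oo(c_i)$, so $\det\mathcal Q=\oo(c)$. Thus the wedge product in $\mathcal Q$ of $\rho$ elements of $W$ is a form of degree $c$ (equal to $1$ if $\rho=0$). By Cramer's rule, for $w_0,\dots,w_\rho\in W$ the element
\[
m=\sum_i(-1)^i(w_0\wedge\dots\wedge\widehat{w_i}\wedge\dots\wedge w_\rho)\,w_i
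\]
lies in $N'_c$.

\medskip
\noindent\emph{Step 1: $\psi(m)\ne0$ for some choice of the $w_i$.} This is clear if $\rho=0$. Suppose that $\rho\ge1$ and that $\psi(m)$ is always zero. Let $\mathfrak d\subset S$ be generated by the restrictions of the wedge products to $H$. Their restrictions to $\lambda$ span $K[y,z]_c$. So $h_{S/\mathfrak d}$ is non-increasing from degree $c$ on.

Let $U\subset W$ consist of the elements that vanish in $\mathcal Q|_H$ at the generic point of $H$. If $w_0\in U$, all wedge products involving $w_0$ are divisible by $L$. So $\psi(m)=0$ shows that $\mathfrak d$ annihilates the functional on $S_{n+1}$ attached to $w_0$. Hence
\[
\dim U\le h_{S/\mathfrak d}(n+1)\le\binom{c+2}2-\dim[\mathfrak d]_c .
\]

General elements $w_2,\dots,w_\rho\in W$ are independent at every point of $\lambda$, hence outside a finite subset of $H$. Suppose $w\wedge w_2\wedge\dots\wedge w_\rho$ vanishes on $H$. Then $w$ is a combination of the $w_i$ whose coefficients are regular on $H$ outside a finite set, and so are constant. Thus the map $W\to[\mathfrak d]_c$ given by this wedge product has kernel of dimension at most $\dim U+\rho-1$. We obtain
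\[
a\le\binom{c+2}2+\rho-1\le\binom{c+2\rho}2\le\binom\ell2,
\]
a contradiction. Fix $m$ with $\psi(m)\ne0$.

\medskip
\noindent\emph{Step 2: the support of $N'$.} The line $\lambda$ meets the surfaces in the support of $N'$ transversally, at points where the fibre of $\mathcal N$ has dimension greater than $\rho$. These points lie in the support of $E^2$. So the surfaces have total degree at most $g$.

Let $C$ be the union of the one-dimensional components of the support of $N'$. Since $N'/LN'\subset\bar N$, the points of $C\cap H$ are associated to $\bar N$. So the largest submodule $N^0\subset\bar N$ of Krull dimension at most one satisfies $\dim N^0_t\ge\deg C$ for large $t$. The form $x$ is a nonzerodivisor on $\bar N/N^0$. Hence $N^0/xN^0$ is a submodule of $E$ of finite length, and it lies in $E^3$. By \eqref{budget},
\[
\deg C\le a+\binom{h+1}2\le k+\binom\ell2 .
\]

\medskip
\noindent\emph{Step 3: the support of $\psi(m)$.} Choose $v_1,\dots,v_\rho\in W$ whose wedge product $D$ is nonzero. Let $F$ be the product of $D$ and the equations of the surfaces of Step 2, so $\deg F\le c+g\le\ell$. The $v_i$ generate a free submodule of $N$, which meets $N'$ trivially. The quotient $N^\circ$ of $N$ by this submodule is linearly presented, with $a-\rho$ generators. The map $\oo^\rho\to\mathcal Q$ is an isomorphism off $\{D=0\}$. So $N^\circ$ is supported on the union of $\{F=0\}$, $C$ and a finite set.

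Suppose $\mathrm{ev}_p(m)\ne0$ for a point $p\in Z'$ outside $\{F=0\}\cup C$. Then $p$ is isolated in the supports of $N'$ and $N^\circ$. The germ of $m$ at $p$ gives a section of $\mathcal N(n)$ supported at $p$, on which $\mathrm{ev}_p$ is nonzero. By Lemma \ref{isol}, its image in $\mathcal N^\circ(n)$ comes from $N^\circ_n$. The kernel of $\mathcal N\to\mathcal N^\circ$ is $\oo^\rho$, so the section itself comes from $N_n$. This is impossible, as in the proof of Lemma \ref{X}.

So $\psi(m)$ is a nonzero relation in degree $n-c$ supported on $\{F=0\}\cup C$. If $F\psi(m)=0$, take $Y=\{F=0\}$. Otherwise $F\psi(m)$ is a nonzero relation supported on $C$, in degree at least $n-2c-g\ge n-2\ell$, and we take $Y=C$. This proves the first assertion.

For the second, note that either $c=0$ or $c+g+h\le\ell-2$. In both cases \eqref{budget} gives $2c+g+\binom{h+1}2\le\binom{\ell+1}2$. Hence
\[
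c+\deg F+\deg C\le a+\binom{\ell+1}2=k+\binom\ell2\le n .
\]
Suppose that no component of $C$ contains $Z$. For each component, choose a form of its degree vanishing on it but not on $Z$. The product of these forms and $F$ annihilates $\psi(m)$. By Lemma \ref{upp}, some irreducible factor of $F$ vanishes on $Z$.
\end{proof}

\begin{ex}
Let $\ell\ge2$, let $t$ be large, and let $\operatorname{char}K=0$, so that general complete intersections in $\pp^3$ are in uniform position. They show that the threshold and both degree bounds in the second assertion are sharp.
\begin{itemize}
\item For type $(t,t,t)$ the $h$-vector ends with $\dots,10,6,3,1$. This includes the growth $k=\binom{\ell+1}2$, $k-\ell=\binom\ell2$, and $Z$ lies on no surface of degree less than $t$.
\item For type $(\ell,t,t)$ the $h$-vector decreases by $\ell$ over a long range. The only irreducible surface of degree less than $t$ containing $Z$ has degree $\ell$.
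\item For type $(\alpha,\alpha,t)$ with $\alpha>\ell$, take $n=t+\ell-2$. Then $k=\alpha^2-\binom\ell2$ and $\Delta h_Z(n+1)=k-\ell>\binom\ell2$. Here $Z$ lies on no surface of degree $\ell$, and the least degree of a curve containing it is $k+\binom\ell2$.
\end{itemize}
\end{ex}

\section{Further questions}

\begin{enumerate}
\item We have not proved Theorem \ref{main} for $k>n$. For arbitrary $k$ and defect $\ell$, is $Z^{[n]}$ covered by the positive-dimensional part of the base locus together with linear spaces of dimension at least two satisfying $\sum(\dim\Lambda_i-1)\le\ell$? A first case is the one considered in \cite{AM}, where $[S/J]_n$ vanishes modulo a general linear form.
\item Is there a direct proof of Theorem \ref{base}, valid in every characteristic? Our argument uses characteristic zero only through \cite{OA}.
\item Does Theorem \ref{p3} hold in $\pp^r$ for $r\ge4$? Does its second assertion hold assuming only $k\le n$?
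\item What replaces the linear spaces of Theorem \ref{main} when $Z$ is not reduced?
\end{enumerate}

\end{document}
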